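# Weak harmonic Weyl metrics in every dimension, and the four-dimensional conformal classes that contain one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catino, Mastrolia, Monticelli and Punzo proved that every closed four-manifold admits a weak harmonic Weyl metric, and asked which conformal classes contain one. We prove existence on every closed manifold of every dimension $n\ge4$. For $n\ge7$ the equation is supercritical, and we solve it using a collapsing neck. In dimension four we remove the assumption that the Weyl tensor has no zeros, and give a necessary and sufficient condition for a conformal class to contain a continuous weak harmonic Weyl metric of positive energy. This metric is unique up to scale, minimizing, and Hölder continuous. Examples show that its Hölder exponent can be arbitrarily small.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $n\ge4$. Let $W$ be the Weyl tensor of a metric $g$, and put
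$$(\delta W)_{ijk}=\nabla^sW_{sijk},\qquad(\iota_XW)_{ijk}=X^sW_{sijk}.$$
The metric is *harmonic Weyl* if $\delta W=0$. Einstein metrics have this property. We call $g$ *weak harmonic Weyl* (WHW) if it is a critical point, within its conformal class, of the scale-invariant functional
$$\mathfrak D(g)=\operatorname{Vol}_g(M)^{\frac{6-n}{n}}\int_M|\delta W|^2\,dV .$$
For $n=4$ this is the notion introduced in [CMMP]. We use the same definition in all dimensions. A WHW metric is *proper* if $\mathfrak D(g)>0$.

### Previous results

- Catino, Mastrolia, Monticelli and Punzo [CMMP] proved that if $n=4$ and $W$ has no zeros, then $[g]$ contains a WHW metric. It is unique up to scale and minimizes $\mathfrak D$ in $[g]$. By a theorem of Aubin [Au], such conformal classes exist on every closed four-manifold. In the third remark after their main theorem, they ask which conformal classes contain a WHW metric.
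- Catino, Dameno and Mastrolia [CDM] constructed metrics with nowhere vanishing $W^\pm$ and deduced the analogous existence theorem for $\delta W^\pm$.
- Branca and Dameno [BD] adapted the method to the covariant derivative of the Bach tensor, in classes where that tensor has no zeros.

To my knowledge these are the best existing results. All of them are four-dimensional and assume that the relevant tensor vanishes nowhere.

### New results

Following Gover and Nurowski [GN], call $g$ *weakly generic* at a point if $X\mapsto\iota_XW$ is injective there. This condition is conformally invariant. For $n=4$ it just says $W\neq0$.

**Theorem A.** *Every closed manifold of dimension $n\ge4$ admits a smooth proper WHW metric. More precisely:*

1. *If $n\in\{4,5,6\}$, every weakly generic conformal class contains a WHW metric. It is unique up to scale and minimizes $\mathfrak D$ in the class. Weakly generic metrics are open and dense in the $C^\infty$ topology.*
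2. *If $n\ge7$, the infimum of $\mathfrak D$ is zero in every conformal class. Nevertheless, there is a nonempty open set of metrics that are conformal to proper WHW metrics. There is also a sequence of proper WHW metrics with $\mathfrak D\to0$, so there are infinitely many up to homothety.*

Now let $n=4$, and set $Z=\{W=0\}$ and $\Omega=M\setminus Z$. The metric $v^{-2}g$ is WHW exactly when
$$Lv=\lambda v^{-5}\tag{1}$$
for a constant $\lambda$, where $L$ is the linear operator (3) below. Its leading coefficient is $\frac14|W|^2$, so it degenerates on $Z$.

We call $v^{-2}g$ a *continuous WHW metric* if $v$ is continuous and positive on $M$ and satisfies (1) on all of $M$ in the sense of distributions. Such a metric is smooth on $\Omega$, and we define $\mathfrak D$ by integrating $|\delta W|^2$ over $\Omega$. Thus it is either proper, or harmonic Weyl wherever $W\ne0$.

**Theorem B.** *Let $g$ be any smooth metric on $M^4$. The class $[g]$ contains a proper continuous WHW metric if and only if both of the following hold:*

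* *(i) $W$ and $\delta W$ have no common zero;*
* *(ii) there is no connected component of $\Omega$ on which $g$ is conformal to a harmonic Weyl metric.*

*In that case it is the only continuous WHW metric in $[g]$ up to scale. It is Hölder continuous, and it attains the infimum of $\mathfrak D$ over the smooth metrics in $[g]$.*

Both conditions are conformally invariant. In Section 6 we deduce that every closed four-manifold has conformal classes with no WHW metric, in contrast with the Yamabe problem.

The regularity in Theorem B cannot be improved.

**Theorem C.** *For every closed $M^4$ and every $\beta\in(0,1)$ there is a smooth conformal class satisfying (i) and (ii), with $Z$ a single point, whose continuous WHW metric is not $C^{0,\beta'}$ for any $\beta'>\beta$.*

So Theorem B answers the question of [CMMP] for proper continuous metrics. For smooth proper metrics it gives necessary conditions and uniqueness, and Theorem C shows that these conditions are not sufficient. I do not give a criterion for the unique solution to be smooth along $Z$.

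**Sources of the methods.** Truncating a supercritical nonlinearity is a classical device (see [Ra]), as is dimension reduction on thin domains [HR]. Elliptic regularization of degenerate equations is also classical [KN]. Transversality is applied to the Weyl tensor in [An], and a zero-capacity argument across the zeros of $W^+$ appears in [CD]. Standard linear elliptic estimates and maximum principles are taken from [GT].

## 2. Preliminaries

If $\tilde g=e^{2u}g$, then as $(0,3)$-tensors
$$\widetilde{\delta W}=\delta W+(n-3)\,\iota_{\nabla u}W .\tag{2}$$
Also $(\delta W)_{ijk}=(n-3)(\nabla_jP_{ik}-\nabla_kP_{ij})$, where $P$ is the Schouten tensor. For both facts see [GN, §2]. Define
$$A(X,Y)=\langle\iota_XW,\iota_YW\rangle,\qquad\langle B,X\rangle=\langle\iota_XW,\delta W\rangle .$$
Weak genericity means $A>0$.

For $n\ne6$ write $\tilde g=v^{4/(n-6)}g$, and put
$$\kappa=\frac{2(n-3)}{n-6},\qquad p=\frac{n+6}{n-6},\qquad Dv=v\,\delta W+\kappa\,\iota_{\nabla v}W .$$
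By (2),
$$\int|\widetilde{\delta W}|_{\tilde g}^2\,dV_{\tilde g}=Q(v):=\int|Dv|^2dV=\int vLv\,dV,\qquad\operatorname{Vol}_{\tilde g}(M)=\int v^{p+1}dV,$$
where
$$Lv=-\kappa^2\operatorname{div}(A\nabla v)+cv,\qquad c=|\delta W|^2-\kappa\operatorname{div}B .\tag{3}$$
Hence $\tilde g$ is WHW if and only if $Lv=\lambda v^p$ for some constant $\lambda$. It is harmonic Weyl if and only if $Dv=0$. We write $\mathfrak D(v)=\mathfrak D(\tilde g)$ and $Q(v,w)=\int\langle Dv,Dw\rangle$. For $n\ge7$, the exponent $p$ exceeds the critical exponent $\frac{n+2}{n-2}$.

**Lemma 1.** *(a) Weakly generic metrics are open and dense.*

*(b) Let $F\subset M$ be compact and let $g$ be weakly generic on $\partial F$. Then some metric equals $g$ on $F$ and is weakly generic on $M\setminus\operatorname{int}F$.*

*Proof.* (a) Openness is clear. The space of algebraic Weyl tensors on $\mathbb R^n$ has dimension $d_n=\frac1{12}n(n+1)(n+2)(n-3)$. If $\iota_XW=0$ with $X\ne0$, then $W$ is a Weyl tensor on $X^\perp$. So the tensors that are not weakly generic form a semialgebraic set of codimension at least
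$$d_n-d_{n-1}-(n-1)=\tfrac16n(n+1)(2n-5)-(n-1)>n .$$
For a fixed 1-jet of the metric, $W$ is a surjective affine function of the second derivatives. In a chart, the bad 2-jets therefore form a finite union of submanifolds of codimension greater than $n$. By Thom's jet transversality theorem, the metrics whose 2-jets avoid them are dense.

(b) Let $V$ be a compact neighbourhood of $\partial F$ on which $g$ is weakly generic. Take a cutoff $\chi$ with $\chi=0$ on $F$ and $\chi=1$ outside $F\cup V$. Use $g+\chi(g'-g)$, with $g'$ weakly generic and sufficiently close to $g$. ∎

**Lemma 2.** *Let $n\neq6$, and let $K$ be a compact connected smooth domain on which $A>0$. If $Dv=0$ has no positive solution on $\operatorname{int}K$, then $\|v\|_{H^1(K)}\le C\|Dv\|_{L^2(K)}$ for all $v\in H^1(K)$.*

*Proof.* Since $A>0$, we have pointwise
$$|\nabla v|\le C(|Dv|+|v|).\tag{4}$$
If the estimate fails, (4) and Rellich's theorem give a nonzero $v\in H^1(K)$ with $Dv=0$. Then
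$$\nabla v=-\kappa^{-1}v\,A^{-1}B .\tag{5}$$
So $v$ is smooth and satisfies a linear ODE along every curve. It therefore has no zeros, and $v$ or $-v$ is a positive solution. ∎

**Lemma 3.** *Let $n\in\{4,5\}$ and $m=\frac{2n}{6-n}$, so that $p=-m-1$ and $\mathfrak D(v)=(\int v^{-m})^{2/m}Q(v)$.*

*(a) Let $\mathcal L=-\operatorname{div}(\mathcal A\nabla)+c$ be uniformly elliptic on $M$, with smooth coefficients and positive first eigenvalue. Then $\mathcal Lv=v^{p}$ has a smooth positive solution.*

*(b) Suppose $v,w>0$ satisfy $Q(v)=\int v^{-m}$ and $Q(v,w)=\int wv^{-m-1}$. Then $\mathfrak D(w)\ge\mathfrak D(v)$, with equality only if $w/v$ is constant.*

*Proof.* (a) A small multiple of the positive first eigenfunction is a subsolution, and a large multiple is a supersolution.

(b) Put $I=\int v^{-m}$. The Hölder and Cauchy–Schwarz inequalities give
$$I^{2+2/m}\le\Big(\int wv^{-m-1}\Big)^2\Big(\int w^{-m}\Big)^{2/m}\le I\,\mathfrak D(w).$$
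Also $\mathfrak D(v)=I^{1+2/m}$. Equality in Hölder's inequality forces $w/v$ to be constant. ∎

## 3. A model neck

Fix a smooth even convex function $f\ge0$ with $f''(0)>0$ and $f(s)=|s|$ for $|s|\ge1$. The pair $(f',f'')$ ranges over a compact set, and $f''+2f'^2$ has a positive lower bound. On $\mathbb R\times\mathbb R^{n-1}$ consider
$$h=ds^2+\sum_{i=1}^{n-1}e^{2\mu_if(s)}dx_i^2,\qquad\mu_1=2,\quad\mu_2=1+\eta,\quad\mu_3=\dots=\mu_{n-1}=1 .$$
Put $\mu=\sum\mu_i$ and $\sigma=\sum\mu_i^2$.

**Lemma 4.** *For $n\ge4$ and small $\eta>0$ there is $b>0$ such that*

1. *$|\iota_XW|\ge b|X|$ everywhere;*
2. *$|t\,\delta W+\iota_XW|\ge b(|t|+|X|)$ for all $t\in\mathbb R$ and all $X$, wherever $|s|\ge1$.*

*Proof.* Use the frame $e_0=\partial_s$, $e_i=e^{-\mu_if}\partial_i$, with no summation convention. The curvature operator is diagonal in the basis $e_a\wedge e_b$, hence so is $W$. The sectional and Ricci curvatures are
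$$\sec_{0i}=-\mu_if''-\mu_i^2f'^2,\qquad\sec_{ij}=-\mu_i\mu_jf'^2,$$
$$\operatorname{Ric}_{ii}=-\mu_if''-\mu\mu_if'^2,\qquad\operatorname{Ric}_{00}=-\mu f''-\sigma f'^2 .$$
Therefore
$$w_i:=W_{0i0i}=-\frac{n-3}{n-2}\mu_if''-\Big(\mu_i^2-\frac{\mu\mu_i}{n-2}\Big)f'^2+\omega(s),\tag{6}$$
where $\omega$ does not depend on $i$. Since $W$ is trace-free, $\sum w_i=0$.

At $\eta=0$ we have $\mu=n$, $w_2=\dots=w_{n-1}$, and
$$w_1-w_2=-\frac{n-3}{n-2}(f''+2f'^2).$$
So every $|w_i|$ has a positive lower bound. This persists for small $\eta$, because $w_i$ is a continuous function of $(\eta,f',f'')$. Now $(\iota_XW)_{i0i}=X^0w_i$ and $(\iota_XW)_{0i0}=X^iw_i$, which proves assertion 1.

On $s\ge1$ the Ricci eigenvalues are constant, $\nabla_{e_i}e_0=\mu_ie_i$, and $\nabla_{e_i}e_i=-\mu_ie_0$. Hence
$$(\delta W)_{i0i}=\frac{n-3}{n-2}\mu_i(\operatorname{Ric}_{ii}-\operatorname{Ric}_{00})=-\frac{n-3}{n-2}(\mu\mu_i^2-\sigma\mu_i).\tag{7}$$
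Suppose $\delta W=\iota_XW$ at a point with $s\geq1$. Then (7) equals $X^0$ times (6) for every $i$. Both sides are polynomials of degree at most two in $\mu_i$, and $\mu_i$ takes three distinct values. So the polynomials coincide. Comparing their quadratic and linear coefficients gives $(n-2)\sigma=\mu^2$.

But at $\eta=0$ we have $(n-2)\sigma-\mu^2=(n-2)(n+2)-n^2=-4$. So for small $\eta>0$ the map $(t,X)\mapsto t\,\delta W+\iota_XW$ is injective on $s\ge1$. The bound is uniform because $h$ is locally homogeneous there. Reflection gives the case $s\le-1$. ∎

We fix such an $\eta$ from now on. A *test ball* is a closed ball carrying a metric isometric to a piece of $h$ in $\{s>1\}$. By (2) and Lemma 4, no conformal metric on a test ball is harmonic Weyl.

## 4. Proof of Theorem A

### 4.1. Dimensions 4, 5 and 6

Let $g$ be weakly generic. The case $n=4$ is that of [CMMP].

Let $n\in\{4,5\}$. Then $L$ is elliptic, and its first eigenvalue $\lambda_1$ is nonnegative because $Q\ge0$. Let $\varphi>0$ be a first eigenfunction. Pairing $Lv=\lambda v^p$ with $\varphi$ shows that $\lambda$ and $\lambda_1$ have the same sign.

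If $\lambda_1=0$, the positive solutions are the positive multiples of $\varphi$, and $\mathfrak D(\varphi)=0$. If $\lambda_1>0$, every solution can be scaled so that $\lambda=1$. Lemma 3 then gives existence, minimality and uniqueness.

Let $n=6$. Then $\mathfrak D(e^{2u}g)=\int|\delta W+3\iota_{\nabla u}W|^2dV$ is convex in $u$. Its Euler–Lagrange equation is $3\operatorname{div}(A\nabla u)=-\operatorname{div}B$. The right side has mean zero, so there is a smooth solution, unique up to an additive constant.

By Lemma 1(b), $M$ has a weakly generic metric containing a test ball. The WHW metric in its class is proper.

### 4.2. Dimensions $n\ge7$

Let $v_r$ be a bump function rescaled to a ball of radius $r$. Then $Q(v_r)=O(r^{n-2})$, while $(\int v_r^{p+1})^{(n-6)/n}$ is comparable to $r^{n-6}$. Adding a sufficiently small positive constant to $v_r$ shows that $\inf\mathfrak D=0$ in every class.

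To find critical points, we insert a long thin neck on which the problem is almost one-dimensional.

**Step 1: the metrics $g_T$.** The torus $\mathbb T=\mathbb R^{n-1}/\mathbb Z^{n-1}$ embeds in $\mathbb R^n$ as a two-sided hypersurface, by iterated rotation of a circle. So $M$ contains a copy of $[-2,2]\times\mathbb T$. Put
$$h_T=ds^2+\sum_ie^{2\mu_i(f(s)-T)}dy_i^2,\qquad y\in\mathbb T .$$
Each $h_T$ is locally isometric to $h$. By Lemmas 1 and 4, the metric $h_1$ on $[-2,2]\times\mathbb T$ extends to a weakly generic metric on $M$. Let $M'=M\setminus((-1,1)\times\mathbb T)$, with this fixed metric.

For $T\ge2$, glue $([-T,T]\times\mathbb T,h_T)$ to $M'$. After shifting $s$, the metric on the two collars of $M'$ is $h_T$ on $T\le|s|\le T+1$. So we obtain a smooth weakly generic metric $g_T$ on a manifold diffeomorphic to $M$.

Use the measure $d\nu=e^{\mu T}dV_{g_T}$, which equals $e^{\mu f(s)}ds\,dy$ on the neck. Put $Q_T(v)=\int|Dv|^2d\nu$.

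**Step 2: uniform coercivity.** We claim that, with $C$ independent of $T$,
$$\int_M(|\nabla v|^2+v^2)\,d\nu\le C\,Q_T(v).\tag{8}$$
Each component of $M'$ contains a collar, hence a test ball. Lemma 2 gives the estimate on $M'$, since the factor $e^{\mu T}$ appears on both sides. On $1\le|s|\le T$ the estimate holds pointwise by Lemma 4.

On $|s|\le2$, inequality (4) holds with a uniform constant. Gronwall's inequality along the $s$-lines and Lemma 4 give, for each $y$,
$$\int_{-1}^1v^2ds\le C\int_1^2v^2ds+C\int_{-1}^2|Dv|^2ds\le C\int_{-1}^2|Dv|^2ds .$$
Integrating in $y$ and using (4) again proves (8).

**Step 3: a truncated problem.** Fix a smooth function $\psi(s)\ge0$ supported in $|s|<1$, with $Q_T(\psi)=1$. This normalization does not depend on $T$. Neither does the number $b_0=\frac1{p+1}\int\psi^{p+1}d\nu>0$.

For $H\ge\max\psi$ put
$$G(t)=\int_0^t\min(\tau_+,H)^p\,d\tau .$$
This function is convex, Lipschitz and $C^1$. By (8) and Rellich's theorem, $\int G(v)\,d\nu$ attains its maximum on $\{v\in H^1(M):Q_T(v)\le1\}$. The maximum is at least $b_0$.

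Let $v$ be any maximizer. Then $Q_T(v)=1$, because $\int G(tv)\,d\nu$ is strictly increasing in $t>0$. The Lagrange multiplier rule gives
$$Lv=\lambda G'(v),\qquad\lambda^{-1}=\int vG'(v)\,d\nu\ge\int G(v)\,d\nu\ge b_0 .\tag{9}$$
Testing with the negative part $v_-$ gives $Q_T(v_-)=0$, so $v\ge0$. Moreover,
$$0\le Lv\le H^p/b_0 .\tag{10}$$
Hence $v\in C^{1,\alpha}$, and $v>0$ by the strong maximum principle. It remains to arrange that $v<H$.

**Step 4: the choice of $H$.** Let $\bar v(s)=\int_{\mathbb T}v(s,y)\,dy$. Since $f\ge0$, (8) bounds $\bar v$ in $H^1(-T,T)$. The one-dimensional Sobolev inequality gives
$$\bar v(s)\le C_0\qquad(|s|\le T),\tag{11}$$
where $C_0$ is independent of both $T$ and $H$. Fix $H=\max(\max\psi,\,C_0+2)$.

**Step 5: a gradient bound independent of $T$.** Let $(s_0,y_0)$ be a point with $|s_0|\le T$. On the universal cover of the neck use the coordinates $z_i=e^{\mu_i(f(s_0)-T)}(y_i-y_{0,i})$. On the box $\{|s-s_0|<1,\ |z_i|<1\}$ the metric is
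$$ds^2+\sum_ie^{2\mu_i(f(s)-f(s_0))}dz_i^2 .$$
In these coordinates $L$ is uniformly elliptic by Lemma 4. Its coefficients and their derivatives are bounded independently of $s_0$ and $T$.

The lift of $v$ is periodic in each $z_i$, with period at most $1$. Therefore, by (8),
$$\int_{\rm box}v^2\,ds\,dz\le3^{n-1}\int_{s_0-1}^{s_0+1}\!\int_{\mathbb T}v^2\,dy\,ds\le C .$$
Interior estimates and (10) now bound $|\nabla v|(s_0,y_0)$.

For $T\ge R+1$, the Riemannian manifold $M'_R=M'\cup\{T-R\le|s|\le T\}$ does not depend on $T$. By (8),
$$\int_{M'_R}v^2\,dV\le Ce^{-\mu T}.\tag{12}$$
Interior estimates in $M'_1$ bound $|\nabla v|$ on $M'$. Thus $|\nabla v|\le C_1$ on all of $M$, with $C_1$ independent of $T$.

**Step 6: removing the truncation.** Since all $\mu_i\ge1$, the torus $\{s\}\times\mathbb T$ has diameter at most $\sqrt n\,e^{f(s)-T}$ for $|s|\le T$. Choose $R\ge1$ with $\sqrt n\,C_1e^{-R}\le1$. For $T\ge R+1$, (11) gives
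$$v\le C_0+1\qquad\text{on }\{|s|\le T-R\}.$$
On the fixed compact manifold $M'_R$, the gradient bound and (12) imply that $v\to0$ uniformly as $T\to\infty$.

So for all large $T$, every maximizer satisfies $0<v\le C_0+1<H$. Equation (9) becomes $Lv=\lambda v^p$, and $v$ is smooth. The metric $v^{4/(n-6)}g_T$ is therefore WHW. We have $Q(v)=e^{-\mu T}$, and by (9) the volume is $e^{-\mu T}/\lambda$. Since $\lambda\le1/b_0$,
$$0<\mathfrak D(v)=\lambda^{(n-6)/n}e^{-6\mu T/n}\longrightarrow0 .$$

**Step 7: openness.** Fix a large $T$, and let $g_j\to g_T$ smoothly. For large $j$, Step 3 applies to $g_j$ with the same $H$. It gives positive maximizers $v_j$ with bounded multipliers, so the $v_j$ are bounded in $C^{1,\alpha}$.

Every subsequential $C^1$ limit is a maximizer for $g_T$, and so is at most $C_0+1$. Hence $v_j<H$ for large $j$, and $[g_j]$ contains a proper WHW metric. This proves Theorem A. ∎

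## 5. Proof of Theorem B

In dimension four $A=ag$, where $a=\frac14|W|^2$ [De]. Also $\kappa=-1$. Thus
$$Dv=v\,\delta W-\iota_{\nabla v}W,\qquad Lv=-\operatorname{div}(a\nabla v)+cv,\qquad c=|\delta W|^2+\operatorname{div}B .$$
The function $\sqrt a$ is Lipschitz, and
$$|\nabla a|+|B|\le C\sqrt a\ \text{ on }M,\qquad\operatorname{div}B=|\delta W|^2\ \text{ and }\ c=2|\delta W|^2\ \text{ on }Z.\tag{13}$$
For smooth $w>0$ we have $L_{w^{-2}g}v=w^5L_g(wv)$. So the notion of a continuous WHW metric does not depend on the choice of $g$ in its class.

### 5.1. Two lemmas on the zero set

Fix a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(a/\varepsilon)$. This function has compact support in $\Omega$, and it tends to $1$ on $\Omega$ as $\varepsilon\to0$.

By (13), $\sqrt a\,|\nabla\chi_\varepsilon|$ is uniformly bounded. It is supported in $\{0<a\le2\varepsilon\}$, whose measure tends to zero. Hence
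$$\int_Ma|\nabla\chi_\varepsilon|^2\to0 .\tag{14}$$

**Lemma 5.** *Let $U$ be a union of components of $\Omega$. Let $v\in C^\infty(U)$, with $v$ and $Lv$ bounded. Then $\int_Ua|\nabla v|^2<\infty$. Moreover,*
$$\int_U\langle Dv,Dw\rangle=\int_Uw\,Lv$$
*for every bounded $w\in C^\infty(U)$ with $\int_Ua|\nabla w|^2<\infty$.*

*Proof.* Testing $Lv$ with $\chi_\varepsilon^2v$ gives
$$\int_U\chi_\varepsilon^2a|\nabla v|^2\le C+C\int_Ua|\nabla\chi_\varepsilon|^2,$$
which proves the first claim. For the second, use the pointwise identity
$$\langle Dv,Dw\rangle-wLv=\operatorname{div}(wa\nabla v-vwB).$$
Multiply by $\chi_\varepsilon$ and integrate by parts. The right side tends to zero by (13), (14) and Cauchy–Schwarz. ∎

In particular, a continuous WHW metric satisfies $\int_\Omega|Dv|^2=\lambda\int_\Omega v^{-4}$. So $\lambda>0$ if it is proper.

**Lemma 6.** *If $v^{-2}g$ is a continuous WHW metric, then $2|\delta W|^2v^6=\lambda$ on $Z$.*

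*Proof.* Take normal coordinates at $x_0\in Z$. Test (1) with $\psi_r=r^{-4}\psi(x/r)$, where $\psi$ is a bump function of integral one supported in the unit ball.

Since $a=O(|x|^2)$ and $\nabla a=O(|x|)$, the function $\operatorname{div}(a\nabla\psi_r)$ is $O(r^{-4})$. It is supported in the ball of radius $r$ and has integral zero. By continuity of $v$,
$$\int v\operatorname{div}(a\nabla\psi_r)=\int\big(v-v(x_0)\big)\operatorname{div}(a\nabla\psi_r)\to0 .$$
Hence $cv=\lambda v^{-5}$ at $x_0$. Now use (13). ∎

### 5.2. Necessity

Let $v^{-2}g$ be a proper continuous WHW metric. Then $\lambda>0$, and Lemma 6 gives (i).

Suppose (ii) fails on a component $U$ of $\Omega$. Then $Dw=0$ on $U$ for some smooth $w=e^u$. This means $\delta W=\iota_{\nabla u}W$, so
$$\langle B,\nabla u\rangle=a|\nabla u|^2=|\delta W|^2\qquad\text{on }U .$$

We first show that $w$ is bounded. By (i) and (13), $\operatorname{div}B>0$ on $\{a<\varepsilon_1\}$ for some $\varepsilon_1>0$. Let $k$ be an upper bound for $u$ on the compact set $U\cap\{a\ge\varepsilon_1\}$. Let $\zeta$ be smooth, bounded and nondecreasing, zero on $(-\infty,k]$ and positive on $(k,\infty)$. Then on $U$,
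$$\operatorname{div}(\zeta(u)B)=\zeta(u)\operatorname{div}B+\zeta'(u)|\delta W|^2\ge\zeta(u)\operatorname{div}B\ge0 .$$
By (13) and (14), $\int_U\chi_\varepsilon\operatorname{div}(\zeta(u)B)\to0$. So $\zeta(u)\operatorname{div}B\equiv0$, and therefore $u\le k$.

Now $a|\nabla w|^2=w^2|\delta W|^2$ is bounded, so Lemma 5 applies:
$$0=\int_U\langle Dv,Dw\rangle=\lambda\int_Uwv^{-5}>0 .$$
This contradiction proves (ii).

### 5.3. Existence and regularity

Assume (i) and (ii). By (13) there are $\varepsilon_0,c_0>0$ with $c\ge c_0$ on $\{a\le2\varepsilon_0\}$. Put $N=\{a\le\varepsilon_0\}$ and $K=\{a\ge\varepsilon_0\}$.

**Step 1: coercivity.** The compact set $K$ meets only finitely many components of $\Omega$. Exhaust such a component $U$ by an increasing sequence of compact connected smooth domains.

If $Dv=0$ had a positive solution on each of these domains, then by (5) the solutions would agree after normalization at one point. They would define a positive solution on $U$, contrary to (ii). So Lemma 2 applies to all sufficiently large domains, and $\int_Kv^2\le CQ(v)$.

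On the other hand,
$$Q(v)=\int(a|\nabla v|^2+cv^2)\ge c_0\int_Nv^2-C\int_Kv^2 .$$
Combining the two estimates gives $\Lambda>0$ such that
$$Q(v)\ge\Lambda\int_Mv^2\qquad\text{for all }v\in H^1(M).\tag{15}$$

**Step 2: regularization.** For $0<\varepsilon\le1$ put $a_\varepsilon=a+\varepsilon$. By (15) and Lemma 3(a), there is a smooth $v_\varepsilon>0$ with
$$-\operatorname{div}(a_\varepsilon\nabla v_\varepsilon)+cv_\varepsilon=v_\varepsilon^{-5}.$$
All constants below are independent of $\varepsilon$.

At a minimum point, $v_\varepsilon^{-6}\le\max c$. This is a uniform positive lower bound for $v_\varepsilon$. Hence
$$\Lambda\int v_\varepsilon^2\le Q(v_\varepsilon)\le\int v_\varepsilon^{-4}\le C.\tag{16}$$
Interior estimates on $\{a>\varepsilon_0/2\}$ then bound $v_\varepsilon$ from above on $K$. If the maximum of $v_\varepsilon$ is attained in $N$, then $c_0v_\varepsilon\le v_\varepsilon^{-5}$ at that point. Thus $C^{-1}\le v_\varepsilon\le C$ on $M$.

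**Step 3: a uniform Hölder estimate.** Choose $r_0>0$, smaller than the injectivity radius, such that $c\ge c_0$ on $B(q,r_0)$ for every $q\in N$. Fix $q\in N$ and put
$$\rho(x)=\big(d(x,q)^2+a_\varepsilon(q)\big)^{1/2}.$$
On $B(q,r_0)$ we have $a_\varepsilon\le C\rho^2$, $|\nabla a|\le C\rho$, $|\nabla\rho|\le1$ and $|\Delta\rho|\le C/\rho$. Therefore
$$|\operatorname{div}(a_\varepsilon\nabla\rho^\alpha)|\le C_2\,\alpha\rho^\alpha\qquad(0<\alpha<1).$$
Fix $\alpha$ with $C_2\alpha\le c_0/2$.

Let $b=c(q)^{-1/6}$ and $z=v_\varepsilon-b$. Since $t\mapsto t^{-5}$ is decreasing, the mean value theorem gives a bounded function $\tilde c\ge c_0$ such that
$$\tilde Lz:=-\operatorname{div}(a_\varepsilon\nabla z)+\tilde cz=(c(q)-c)\,b .$$
Thus $|\tilde Lz|\le C\rho^\alpha$, while $\tilde L\rho^\alpha\ge\frac{c_0}2\rho^\alpha$. On the boundary of the ball, $\rho\ge r_0$ and $z$ is bounded. The maximum principle gives
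$$|z|\le C\rho^\alpha\qquad\text{on }B(q,r_0).\tag{17}$$

Let $\ell=\theta\sqrt{a_\varepsilon(q)}$, where $\theta>0$ is a small fixed constant. On $B(q,\ell)$, the coefficient $a_\varepsilon$ is comparable to $\ell^2$, and $|\nabla a_\varepsilon|\le C\ell$. After rescaling this ball to unit size, $\tilde L$ is uniformly elliptic with uniformly Lipschitz leading coefficients. The interior gradient estimate and (17) give $|\nabla z|\le C\ell^{\alpha-1}$ on $B(q,\ell/2)$.

It follows that
$$|v_\varepsilon(x)-v_\varepsilon(q)|\le C\,d(x,q)^\alpha\qquad\text{for all }x\in M .$$
Indeed, use the gradient bound when $d(x,q)\le\ell/2$, use (17) when $\ell/2\le d(x,q)\le r_0$, and use boundedness otherwise. For $q\notin N$ the same inequality follows from ordinary interior estimates.

By Arzelà–Ascoli, a subsequence of $v_\varepsilon$ converges uniformly as $\varepsilon\to0$. The limit is a positive function $v\in C^{0,\alpha}(M)$ with $Lv=v^{-5}$ in distributions.

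### 5.4. Minimality and uniqueness

By (i), $\nabla W\ne0$ on $Z$. So $Z$ lies locally in hypersurfaces and has measure zero. By Lemma 5,
$$Q(v)=\int v^{-4},\qquad Q(v,w)=\int wv^{-5},$$
whenever $w>0$ is smooth on $M$ or defines another continuous WHW metric. Lemma 3(b) gives
$$\mathfrak D(w)\ge\mathfrak D(v)=\Big(\int v^{-4}\Big)^{3/2}>0 .$$
By (16), $\mathfrak D(v_\varepsilon)\le(\int v_\varepsilon^{-4})^{3/2}\to\mathfrak D(v)$ along the subsequence. So $\mathfrak D(v)$ is the infimum over the smooth metrics in $[g]$.

Any other continuous WHW metric $w^{-2}g$ is proper, since $\mathfrak D(w)>0$. After scaling so that $\lambda=1$, we may exchange the roles of $v$ and $w$. Then $\mathfrak D(v)=\mathfrak D(w)$, and $w/v$ is constant by Lemma 3(b). ∎

**Remark.** The only geometric facts used in this proof are (2) and $|\iota_XW|^2=\frac14|W|^2|X|^2$. On an oriented four-manifold both hold for $W^\pm$. So Theorem B also holds with $W$ replaced throughout by $W^+$ or $W^-$. This extends the result on weak half harmonic Weyl metrics in [CMMP, CDM] to classes in which $W^\pm$ has zeros.

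## 6. Examples and proof of Theorem C

**Failure of (i).** On any closed $M^4$, take a metric that is flat on one ball and contains a test ball elsewhere. Condition (i) fails, so its class has no proper continuous WHW metric. The test ball rules out non-proper ones. Hence the class contains no WHW metric at all.

**Failure of (ii) alone.** Let $\Sigma\subset\mathbb R^3$ be a round torus of revolution. Zero is an attained regular value of its Gauss curvature $k$. On the product of $\Sigma$ with a flat two-torus, $W=kW_0$ with $W_0$ parallel and nonzero. So $\delta W=\iota_{\nabla k}W_0$, and (i) holds.

However, $D|k|=0$ on $\Omega$, so (ii) fails. This is the conformal change of [De]. Lemma 6 excludes $\lambda=0$, so this class contains no WHW metric either.

### Proof of Theorem C

**Step 1: the conformal classes.** Near $0\in\mathbb R^4$ consider
$$g_\tau=\sum_idx_i^2+2(x_1x_2x_3+\tau x_1^3)\,dx_4^2+2(x_4^3-3x_4x_2^2)\,dx_1^2 .$$
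The curvature vanishes at $0$, and its first derivatives there are linear in the cubic perturbation.

Consider a single perturbation $2U\,dx_m^2$, with $U$ independent of $x_m$. To first order, the only curvature components, up to symmetry, are $R_{mimj}=-U_{ij}$ for $i,j\ne m$. If $U$ is harmonic, then $P=-\frac12\nabla^2U$ to first order. Hence $\delta W(0)=0$, and to first order
$$W_{mimj}=-\tfrac12U_{ij},\qquad W_{mijk}=0\qquad(i,j,k\ne m).$$

For $\tau=0$ both cubics are harmonic, so $\delta W(0)=0$. The linear part of $W$ satisfies
$$W_{1414}=-3x_4,\qquad W_{4142}=-\tfrac12x_3,\qquad W_{4143}=-\tfrac12x_2 .$$
When $x_2=x_4=0$ it also satisfies $W_{4243}=-\frac12x_1$. So the linear part of $W$ is injective as a function of $x$.

The term $U=\tau x_1^3$ contributes $P_{22}=\tau x_1$ and $P_{12}=0$. So $\delta W(0)$ equals $\tau$ times a fixed nonzero tensor.

Place a small ball with the metric $g_0$ in $M$, together with a disjoint test ball. By Lemma 1(b), extend to a metric $g_0$ on $M$ with $Z=\{0\}$. Define $g_\tau$ on $M$ by cutting off the term containing $\tau$.

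For small $\tau\ne0$ we still have $Z=\{0\}$, and (i) and (ii) hold. Let $v$ be the solution of $Lv=v^{-5}$ given by Theorem B. Put $\gamma=c(0)=2|\delta W(0)|^2$. Then $\gamma>0$, $\gamma\to0$ as $\tau\to0$, and by Lemma 6
$$v(0)=\gamma^{-1/6}.$$
All constants below are independent of small $\tau$.

**Step 2: a logarithmic bound.** Let $r=|x|$. Near $0$ we have $a=a_2+O(r^3)$, where $a_2$ is a uniformly positive definite quadratic form. So there are $k,r_0>0$ such that on $0<r\le r_0$,
$$\operatorname{div}(a\nabla\log r)=\frac{4a_2}{r^2}+O(r)\ge k,\qquad c\ge\gamma-Cr .\tag{18}$$
Shrink $r_0<1$ so that $Cr\log(1/r)\le k/2$ there. Then $L\log(1/r)\ge k/2$.

By §5.3, $v^{-6}\le\max c\le C$. Hence $Q(v)=\int v^{-4}\le C$. Lemma 2 applies to $g_0$ on $M\setminus\{r<r_0/2\}$. Its estimate persists for small $\tau$, since the coefficients of $D$ converge uniformly. Interior estimates then give $v\le C$ on $\{r=r_0\}$.

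Choose $C_3$ so that $V=C_3\log(1/r)$ satisfies $V\ge v$ on $\{r=r_0\}$ and $LV>\sup v^{-5}$ on $0<r\le r_0$. We claim that
$$v\le C_3\log(1/r)\qquad(0<r\le r_0).\tag{19}$$
The ratio $v/V$ tends to zero at the origin. If (19) fails, it has an interior maximum $t>1$. At that point $tV-v$ has minimum value zero, so $L(tV-v)\le0$. This contradicts $LV>\sup v^{-5}$.

**Step 3: a barrier at the origin.** Put $b=\gamma^{-1/6}$ and $r_1=\gamma^2$. On $\{r\le r_1\}$ define
$$y=(r/r_1)^\beta\in[0,1],\qquad V_1=b\,(1-y/2).$$
We have $v(0)=V_1(0)$. For small $\tau$, (19) gives $v\le b/2=V_1$ on $\{r=r_1\}$, and (18) gives $c>0$ on $\{r\le r_1\}$.

By (18), $\operatorname{div}(a\nabla y)\ge k\beta y$. We also have $r\le r_1y$ and $b^{-5}=\gamma b$. By convexity, $(1-y/2)^{-5}\le1+31y$. Therefore
$$LV_1-V_1^{-5}\ge b\,y\Big(\frac{k\beta}2-32\gamma-C\gamma^2\Big)>0\qquad(0<r<r_1)$$
for small $\tau$.

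At a positive interior maximum of $v-V_1$ we would have
$$0<L(v-V_1)\le v^{-5}-V_1^{-5}<0,$$
which is impossible. Hence $v\le V_1$, that is,
$$v(0)-v(x)\ge\frac b2\Big(\frac{|x|}{r_1}\Big)^\beta\qquad(|x|\le r_1).$$
So $v\notin C^{0,\beta'}$ for any $\beta'>\beta$, and the same holds for the metric $v^{-2}g_\tau$. By the uniqueness in Theorem B, the class $[g_\tau]$ contains no smooth WHW metric. ∎
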